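\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Wild Toroidal Curve with Singular Fins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study simple closed curves in $\R^3$ that are intersections of thin solid
tori. Such a curve is tame if an embedded fin can be raised over each of its
arcs, and Bing asked whether singular fins are enough.

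We prove that they are not. We construct a toroidal curve which is wild at every
point, yet bounds a singular disc whose interior misses the curve. Along the way,
we show that a singular strip attached to an almost monotone arc in a cylinder
can be made almost level, by changing the strip away from its boundary and
applying a homeomorphism of the cylinder.
\end{abstract}

\tableofcontents

\section{Introduction}

A curve or surface in $3$-space is \emph{tame} if some homeomorphism of the
ambient space carries it onto a polyhedron, and \emph{wild} otherwise. A `taming
theorem' gives a condition under which such a homeomorphism exists. The most
useful conditions ask only for continuous maps, and leave it to Dehn's lemma and
the sphere theorem~\cite{Pap} to turn these maps into embeddings. The following
is a classical example, and many others are surveyed in~\cite{BC}.

\begin{thm}[Hempel~\cite{Hem}]
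Let $S\subset S^3$ be a $2$-sphere. Suppose that, for each component $U$ of
$S^3\setminus S$, there is a homotopy $h_u\colon S\to S^3$ such that $h_0$ is the
inclusion and $h_u(S)\subset U$ for all $u>0$. Then $S$ is tame.
\end{thm}

For curves one expects to need two conditions, one across the curve and one along
it, as in the characterisation of tame curves by Harrold, Griffith and
Posey~\cite{HGP}. We are concerned with the following pair.

\begin{defn}
A simple closed curve $J\subset\R^3$ is \emph{toroidal} if $J=\bigcap_kT_k$, where
$T_k$ is the image of a piecewise linear embedding of $D^2\times S^1$,
$T_{k+1}\subset\Int T_k$, and the largest diameter of the image of a meridional
disc $D^2\times\{\theta\}$ tends to $0$ as $k\to\infty$.
\end{defn}

\begin{defn}
A \emph{singular fin} over an arc $A\subset\R^3$ is a continuous map
$F\colon A\times[0,1]\to\R^3$ such that $F(x,0)=x$, and $F(x,u)\notin A$ for $u>0$.
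The fin is \emph{non-singular} if $F$ is injective.
\end{defn}

Thus no point of $A$ is a multiple point of $F$. Multiple points are allowed to
accumulate on $A$; if they do not, then narrowing the fin makes it non-singular.

\begin{exmp}
Neither condition is sufficient by itself. Bing's curve that pierces no
disc~\cite{Bing} is toroidal and wild. Fox and Artin~\cite{FA} give a wild curve
that bounds an embedded disc, and so has non-singular fins.
\end{exmp}

It follows from work of Burgess and Cannon that a toroidal curve with a
non-singular fin over each of its arcs is tame. This fact is recorded in the
problem collection~\cite{Pea}, together with the following question, which
appears there as Problem~51.

\begin{q}[Bing]\label{qbing}
Suppose that a singular fin can be raised over each arc of a toroidal simple
closed curve $J\subset\R^3$. Must $J$ be tame?
\end{q}

We show that the answer is no.

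\begin{cor}\label{corbing}
There is a wild toroidal simple closed curve in $\R^3$ with a singular fin over
each of its arcs.
\end{cor}

In our example all of the fins come from a single singular disc, and the
complement of the curve is the same as that of a round circle. The full statement
is our main theorem.

\begin{thm}\label{thmmain}
There is a toroidal simple closed curve $J\subset\R^3\subset S^3$ with the
following properties.
\begin{enumerate}[(i)]
\item There is a continuous map $F\colon D^2\to\R^3$ which takes $\partial D^2$
homeomorphically onto $J$, and takes $\Int D^2$ into $\R^3\setminus J$.
\item The curve $J$ is not locally flat at any point.
\item The complement $S^3\setminus J$ is an open solid torus.
\end{enumerate}
\end{thm}

In particular, the disc $F$ cannot be desingularised in the manner of Dehn's
lemma.

\begin{cor}\label{cordehn}
The curve of Theorem~\ref{thmmain} bounds no embedded disc.
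\end{cor}

The closest earlier results are of two kinds. On the positive side,
Gillman~\cite{Gil69} studied curves that can be approximated by singular
surfaces, and Cannon~\cite{Can} proved taming theorems for curves from singular
regular neighbourhoods. On the negative side, Daverman~\cite{Dav} constructed an
everywhere wild curve whose complement is an open solid torus. The source of
wildness in our curve is familiar from that example and from those of
Fox~\cite{Fox} and Gillman~\cite{Gil64}: there are tiny loops which can be
contracted only by travelling to a distant part of the space. The new difficulty
is to have this happen in the presence of both thin tori and fins.

We build $J$ from nested solid tori, each of which is a core of the one before.
The region between two consecutive tori is a product, so it is spanned by an
annulus. However, these annuli join up to form a continuous disc only if their
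cross arcs are short, and the wildness makes the obvious cross arcs long. Most of
the paper is spent on Theorem~\ref{thmlevel}, which shortens the cross arcs at the
price of introducing singularities.

There are two ingredients. First, any graph drawn on the annulus can be carried a
long way along the solid torus by a relay of short finger moves of the inner
curve. Each relay drags some other parts of the annulus with it, and so undoes
some earlier progress. Second, the dragged parts are only small discs, and this
allows us to schedule boundedly many relays so that the damage spreads more
slowly than it is repaired.

Our annuli are homotopies of curves, and we make no attempt to keep these curves
embedded. This suggests the following question.

\begin{q}
Must a toroidal curve be tame if it can be pushed instantly into its complement
by a homotopy through embeddings?
\end{q}

\section{Strips and Whitehead nests}

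In this section we set up the model for one stage of the construction and state
the levelling theorem. Until we pass to the limit in Section~\ref{seccurve}, all
maps, paths, discs and homeomorphisms are piecewise linear, and we use general
position as in~\cite{RS}. A \emph{graph} is a compact polyhedron of dimension at
most $1$. We often identify a path with its image.

Let $\Delta=[-1,1]^2$ and $x_0=(1,0)\in\partial\Delta$. Let $Z=\Delta\times[0,1]$,
and call the last coordinate $p\colon Z\to[0,1]$ the \emph{height}. Let
$Q=[0,1]^2$, with coordinates $(u,t)$. The \emph{right side} of $Q$ is $\{u=1\}$
and its \emph{bottom} is $\{t=0\}$. Define
\[
f_0\colon Q\to Z,\qquad f_0(u,t)=((1-u)x_0,t).
\]
This is a flat rectangle joining the wall of $Z$ to the axis
$\alpha_0=\{0\}\times[0,1]$.

\begin{defn}
A \emph{strip} is a map $f\colon Q\to Z$ such that:
\begin{itemize}
\item $f=f_0$ on the three sides of $Q$ other than the right side, and $f$ maps
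the rest of $Q$ into $\Int Z$;
\item $\alpha(t)=f(1,t)$ is an embedded arc, called the \emph{rim} of $f$, and
$f^{-1}(\alpha)$ is exactly the right side.
\end{itemize}
The rim is \emph{$c$-monotone} if $|p(\alpha(t))-t|<c$ for all $t$. The strip is
\emph{$\delta$-level} if $|p(f(u,t))-t|<\delta$ for all $(u,t)\in Q$.
\end{defn}

\begin{defn}
Let $G\subset Z$ be a graph. An \emph{alteration} of a strip $f$ \emph{fixing}
$G$ is a strip $\varphi\circ\tilde f$, where $\tilde f$ is a strip that agrees
with $f$ near $\partial Q$, and $\varphi$ is a homeomorphism of $Z$ with compact
support in $\Int Z\setminus G$.
\end{defn}

The rim of such an alteration is $\varphi\circ\alpha$. An alteration of an
alteration is again an alteration.

\begin{thm}\label{thmlevel}
For every $\delta>0$ there is $c>0$ with the following property. If $f$ is a
strip with $c$-monotone rim, and $G$ is a graph disjoint from the rim, then $f$
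has a $\delta$-level alteration fixing $G$.
\end{thm}

The constant $c$ does not depend on $f$. This will be essential, because we can
only choose our strips after we know $c$.

To detect wildness we use Whitehead's solid tori~\cite{Whi}.

\begin{defn}
A \emph{Whitehead nest} of length $m$ is a sequence of solid tori
$V_0\supset\dots\supset V_m$ in $\R^3$, where $V_0$ is unknotted and $V_{i+1}$ is
a regular neighbourhood of an untwisted Whitehead curve in $\Int V_i$. The
\emph{core} of the nest is a core circle $\tau$ of $V_m$.
\end{defn}

\begin{lem}\label{lemnest}
Let $V_0\supset\dots\supset V_m$ be a Whitehead nest with core $\tau$.
\begin{enumerate}[(i)]
\item If $V_0$ lies in an open convex set $B$ and $i<m$, then every loop in
$B\setminus V_i$ is null-homotopic in $B\setminus V_{i+1}$.
\item The map $\pi_1(\partial V_0)\to\pi_1(V_0\setminus\tau)$ is injective.
\end{enumerate}
\end{lem}

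\begin{proof}
Each $V_{i+1}$ is unknotted, so $\pi_1(B\setminus V_{i+1})\cong\Z$ is detected by
linking number with its core. That core is null-homologous in $V_i$, which
gives~(i). Each $V_i\setminus\Int V_{i+1}$ is the exterior of the Whitehead link.
This link is not split, so both boundary tori are $\pi_1$-injective. Since
$V_m\setminus\tau\cong\partial V_m\times[0,1)$, van Kampen's theorem gives~(ii).
\end{proof}

\section{Construction of the finger moves}

We now show that paths in the complement of the rim can be carried down the
cylinder while the heights of points on the rim barely change. The idea is to
write a path as a product of meridians of the rim at the target height, each
joined to the path by a long tail. By induction, the tails can be carried almost
down to the target height. They then have small vertical extent, and we retract
them by pulling fingers of the rim along them.

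\begin{prop}\label{proprelay}
Let $0<s<1$, $m=\lceil 2/s\rceil$ and $c=s/(12m)$. Let $f$ be a strip with
$c$-monotone rim $\alpha$, and let $G\subset Z$ be a graph meeting $\alpha$ in
finitely many points. Let $0<a<1$ and $a\le b\le1$. Let $\gamma$ be a finite
family of paths in $\Int Z\setminus\alpha$, with heights in $[a,b]$ and endpoints
at height $a$.

Then there are a homotopy in $\Int Z\setminus\alpha$, relative to endpoints, from
$\gamma$ to a family $\gamma'$, and a homeomorphism $\varphi$ with compact support
in $\Int Z\setminus G$, such that:
\begin{enumerate}[(i)]
\item the homotopy and the support of $\varphi$ have heights in $(a-s,b+s)$;
\item $\varphi(\gamma')$ has heights at most $a+s$;
\item $\varphi$ changes the height of each point of $\alpha$ by less than $3s$;
\item $\varphi\circ f=f$ outside a finite union of disjoint discs in $Q$, which
miss $f^{-1}(G)$ and on which $p\circ f$ takes values in $(a-s,b+s)$.
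\end{enumerate}
Moreover, the following can be arranged.
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item Suppose that $b=1$, and that a Whitehead nest of length $m$, with core
$\tau\subset G$, lies in $\Int Z\setminus(\alpha\cup\gamma)$ above height $1-s/2$.
Then the homotopy misses $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
We keep $s$, $c$ and $f$ fixed. We prove by induction on $j\le m$ that the
statement holds whenever $b-a\le s+js/2$, with a nest of length $j$ in~(v), and
with the interval $(a-s,b+s)$ in (i) and (iv) replaced by
\[
I=(a-3c,\ b+(3j+1)c).
\]
The case $j=m$ implies the proposition. If $b-a\le s$, then the constant homotopy
and $\varphi=\mathrm{id}$ will do. This covers $j=0$, and from now on we assume
$b-a>s$.

\emph{Step 1: meridians and tails.}
Join the endpoints of each path of $\gamma$ by a path in $\Int Z\setminus\alpha$
with heights in $(a-c,a+c)$, whose interior is in general position with respect
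to $f(Q)\cup G$. Call this family $\gamma_0$. Each of the resulting loops bounds a
singular disc in $\Int Z$ with heights in $(a-c,b+c/2)$, which meets $\alpha$
transversally in finitely many points. Under the hypotheses of (v), these discs
can be chosen to miss $V_1$, by Lemma~\ref{lemnest}(i).

Each intersection point is $\alpha(t)$ for some $t\in(a-2c,b+3c/2)$. Slide the
small meridian around it along $\alpha$ to a point $q_i=\alpha(t_i)$. We choose
the $q_i$ distinct and outside $G$, with $t_i$ so close to $a$ that
$|p(q_i)-a|<c$. Since $\alpha$ is $c$-monotone, the sliding takes place at heights
in $(a-3c,b+3c)$.

It follows that $\gamma$ is homotopic in $\Int Z\setminus\alpha$, within these
heights, to $\gamma_0$ with finitely many loops
\[
w_i\,\mu_i\,w_i^{-1}
\]
inserted. Here $\mu_i$ is a small meridian of $\alpha$ at $q_i$, with either
orientation, and the \emph{tails} $w_i$ start at distinct points of
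$\gamma_0\setminus(f(Q)\cup G)$. In case (v), the homotopy and the tails miss
$V_1$.

\emph{Step 2: lowering the tails.}
Apply the inductive hypothesis to the subpaths of the tails that lie above height
$a+s$. We use the levels $a+s$ and $\min\{1,b+3c\}$, whose difference is at most
$s+(j-1)s/2$. We add the remaining closed subpaths of the tails to $G$, and in
case (v) we use the nest $V_1\supset\dots\supset V_j$.

This gives new tails $w_i'$ and a homeomorphism $\varphi_1$. The support of
$\varphi_1$ has heights in $I$ and lies above height $a+s-3c$, so it misses
$\gamma_0$, the $q_i$ and the $\mu_i$. The paths $\varphi_1(w_i')$ have heights in
$I\cap(a-3c,a+2s]$.

\emph{Step 3: retracting the tails.}
Extend each $\varphi_1(w_i')$ by a short segment to $q_i$. After an arbitrarily
small homotopy of the tails, the extended paths are disjoint embedded arcs $e_i$
with the following properties. The arc $e_i$ misses $G$, meets $\gamma_0$ only at
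its initial point, and meets $\varphi_1(\alpha)$ only at $q_i$. Furthermore, the
set
\[
P=(\varphi_1\circ f)^{-1}\Big(\bigcup_ie_i\Big)
\]
is finite, and it misses the frontiers in $Q$ of the discs provided by (iv) for
$\varphi_1$.

Let $\varphi_2$ be a homeomorphism that shrinks each $e_i$ along itself into a
very small neighbourhood of its initial point. We take its support in thin
disjoint neighbourhoods of the arcs $e_i$ with short initial segments removed.
Then the support misses $G\cup\gamma_0$, meets $\varphi_1(\alpha)$ only near the
$q_i$, and has heights in $I\cap(a-3c,a+2s+c)$. Shrink the meridians $\mu_i$
towards the $q_i$ until $\varphi_2$ carries them close to the initial points as
well. Let $\gamma'$ be $\gamma_0$ with the resulting loops $w_i'\mu_iw_i'^{-1}$
inserted, and put $\varphi=\varphi_2\circ\varphi_1$.

Properties (i) and (ii) hold by construction, and so does (v), since the final
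small homotopies avoid $\tau$. Each point of $\alpha$ is moved by at most one of
$\varphi_1$ and $\varphi_2$, and $\varphi_2$ changes heights by less than
$2s+4c<3s$. This proves (iii).

For (iv), keep the discs for $\varphi_1$, and add small disjoint disc
neighbourhoods in $Q$ of those points of $P$ which lie outside them. Near these
points $\varphi_1\circ f=f$, so the new discs can be chosen to miss $f^{-1}(G)$
and to be mapped by $f$ to heights in $I$. If the support of $\varphi_2$ is thin
enough, then its preimage under $\varphi_1\circ f$ lies in the union of all of the
discs, as required.
\end{proof}

\section{Levelling a strip}

In this section we prove Theorem~\ref{thmlevel}. We first describe the effect of
Proposition~\ref{proprelay} on the height function of a strip as a move in a game.
The rest of the argument takes place entirely in the square $Q$.

\subsection{Requests and responses}

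A \emph{profile} is a piecewise linear function $g\colon Q\to[0,1]$ with
$g(u,t)=t$ on $\partial Q$. A strip $f$ \emph{realises} $g$ \emph{with error} $c$
if $|p\circ f-g|<c$ on $Q$. In that case its rim is $c$-monotone.

A \emph{cut} is a properly embedded arc in $Q$ joining $(0,t_0)$ to $(1,t_0)$, for
some $t_0\in(0,1)$. It divides $Q$ into two closed discs, its \emph{lower side}
and its \emph{upper side}.

\begin{defn}\label{defnrequest}
A \emph{lowering request} for a profile $g$ consists of a level $a\in(0,1)$, a
graph $\Gamma\subset\Int Q$, a neighbourhood $N$ of $\Gamma$, and a set $\Lambda$
which is either a cut or empty. Put $b=\max\{a,\max_\Gamma g\}$. A
\emph{$\kappa$-response} is a profile $g'$ for which there is a compact set
$E\subset Q$ such that:
\begin{enumerate}[(R1)]
\item $g'<a+\kappa$ on $\Gamma$;
\item $g'=g$ outside $E$, and on $E$ both $g$ and $g'$ take values in
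$(a-\kappa,b+\kappa)$;
\item $E$ lies in the union of $N$ and finitely many disjoint discs in
$\Int Q\setminus\Lambda$, on each of which $g<b+\kappa$.
\end{enumerate}
\emph{Raising requests} and their responses are defined by reversing the
direction of height.
\end{defn}

We have no say in where the discs of (R3) lie, or in how $g'$ behaves on them
beyond (R2). Note that a $\kappa'$-response is a $\kappa$-response whenever
$\kappa'\le\kappa$.

\begin{lem}\label{lemresponse}
For every $\kappa\in(0,1)$ there is $c(\kappa)\in(0,\kappa)$ with the following
property. Suppose that $f$ realises $g$ with error $c(\kappa)$, and that $G$ is a
graph disjoint from the rim of $f$. Then every request for $g$ has a
$\kappa$-response which is realised with error $\kappa$ by an alteration of $f$
fixing $G$.
\end{lem}

\begin{proof}
By symmetry, we need only treat lowering requests. Let $s=\kappa/10$, and let
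$c=c(\kappa)$ be the constant of Proposition~\ref{proprelay}. Put
$\Gamma_+=\Gamma\cap\{p\circ f\ge a\}$, so that $f(\Gamma_+)$ has heights less than
$b+c$.

The complement of the rim in a horizontal slab of $\Int Z$ is path connected. We
may therefore homotope $f|_{\Gamma_+}$ in the complement of the rim, within
heights $[a,b+c]$, so that every vertex has height $a$. We keep the points that
already have height $a$ fixed. Now apply Proposition~\ref{proprelay} to the edges,
with the graph $G\cup f(\Gamma\cup\Lambda)$. We obtain paths $\gamma'$, a
homeomorphism $\varphi$, and disjoint discs $D_i$ which miss $\Gamma\cup\Lambda$.
The homotopies, the support of $\varphi$ and the sets $f(D_i)$ all have heights in
$I=(a-s,b+2s)$.

Choose a compact polyhedral neighbourhood $N'\subset N\cap\Int Q$ of $\Gamma_+$,
disjoint from the $D_i$, on which $p\circ f$ takes values in $I$. Homotopy
extension gives a strip $\tilde f$ which equals $\gamma'$ on $\Gamma_+$, equals
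$f$ on $\Gamma\setminus\Gamma_+$ and outside $N'$, and maps $N'$ to heights in $I$.
Put $f'=\varphi\circ\tilde f$. Then $f'=f$ outside $N'\cup\bigcup_iD_i$, and on
this union both $p\circ f$ and $p\circ f'$ take values in $I$. Also,
$p\circ f'\le a+s$ on $\Gamma$, and $|p\circ f'-g|<c+3s<\kappa/2$ on $\partial Q$.

Let $g'(x)$ be the point of the interval
\[
\big[\,p(f'(x))-\kappa/2,\ p(f'(x))+\kappa/2\,\big]
\]
closest to $g(x)$, and let $E=\{|p\circ f'-g|\ge\kappa/2\}$. Then $g'$ is a
profile, $f'$ realises it with error $\kappa$, and (R1) holds. The set $E$ lies in
$N'\cup\bigcup_iD_i$, and $g'$ lies between $g$ and $p\circ f'$, which gives (R2).
Finally, $E$ misses each $\partial D_i$, so shrinking the $D_i$ slightly gives
(R3).
\end{proof}

Our aim is now the following.

\begin{prop}\label{propgame}
For every $\delta>0$ there are $\kappa\in(0,1)$ and $n\in\mathbb N$ with the
following property. Starting from any profile, one can make at most $n$ successive
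requests so that, whatever $\kappa$-responses are given, the final profile $g$
satisfies
\[
|g(h(u,t))-t|<\delta\quad\text{for all }(u,t)\in Q,
\]
for some homeomorphism $h$ of $Q$ which is the identity near $\partial Q$.
\end{prop}

We need two lemmas. The first connects up the low parts of a profile, and the
second connects up its high parts at a single level.

\subsection{Draining}

\begin{defn}
A profile $g$ \emph{drains to} a set $Y\subset Q$ \emph{with overshoot} $\eta$ if
every $x\in Q$ is joined to $Y$ by a path on which $g\le g(x)+\eta$. It is
\emph{$\eta$-draining} if it drains to the bottom of $Q$ with overshoot $\eta$.
\end{defn}

In the next lemma, the profile is already well behaved outside $Y$. Repairing it
inside $Y$ forces $Y$ to grow, but the heights in $Y$ increase very little if we
are content with a final overshoot much larger than $\eta$.

\begin{lem}\label{lemdrain}
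Let $0<4\kappa\le\eta\le\theta/2$. Let $Y$ be either $Q$ or the lower side of a
cut. Suppose that $g\le\sigma$ on $Y$, and that $g$ drains to $Y$ with overshoot
$\eta$. Then at most $1/\theta$ lowering requests, with arbitrary
$\kappa$-responses, produce a $2\theta$-draining profile $g'$ and a set
$Y'\supset Y$ such that:
\begin{enumerate}[(i)]
\item $Y'=Q$ if $Y=Q$, and otherwise $Y'$ is the lower side of a cut with the same
endpoints as the given one;
\item $g'=g$ outside $Y'$, and both $g$ and $g'$ are at most $\sigma+2\eta/\theta$
on $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a_i=i\theta$, $\sigma_i=\sigma+2i\eta$, $g_0=g$ and $Y_0=Y$. We construct
profiles $g_i$ and increasing sets $Y_i$ satisfying (i), such that
\begin{equation}\label{eqinvariant}
g_i=g\text{ outside }Y_i,\qquad g\le\sigma_i\text{ and }g_i\le\sigma_i\text{ on }Y_i.
\end{equation}
Suppose that $g_{i-1}$ and $Y_{i-1}$ are given. If $a_i\ge\min\{1,\sigma_{i-1}\}$,
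we stop and put $g'=g_{i-1}$ and $Y'=Y_{i-1}$.

Otherwise, consider
\[
L=Y_{i-1}\cap\{g_{i-1}<a_i-\kappa\}.
\]
This set has finitely many components, each open in $Y_{i-1}$, and one of them
contains the bottom of $Q$. Choose a connected graph $\Gamma$ in the open disc
$N=\Int Y_{i-1}$ that meets all of these components. Request that $\Gamma$ be
lowered to level $a_i$, taking $\Lambda$ to be the cut that bounds $Y_{i-1}$, if
there is one. Let $g_i$ be the response. The number $b$ of
Definition~\ref{defnrequest} is at most $\sigma_{i-1}$.

Each disc of (R3) lies either inside or outside $Y_{i-1}$. On those outside we have
$g=g_{i-1}<\sigma_{i-1}+\kappa$. Since $g$ drains to $Y$, each of them is joined to
$Y_{i-1}$ by a path on which $g<\sigma_{i-1}+\kappa+\eta<\sigma_i$, and we may take
these paths in $\Int Q$. Attach the outside discs to $Y_{i-1}$ one at a time, as
follows. Take the path from some unattached disc, and stop it when it first meets
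the region built so far. Pass to an embedded subarc that starts where the path last
meets an unattached disc. Then add that disc, together with a thin band around the
subarc. Each addition preserves (i), and the final region $Y_i$
satisfies~\eqref{eqinvariant}.

We claim that $g_i$ has the following property.
\begin{quote}
$(*_i)$\quad Every point where the profile is less than $a_i-\kappa-\eta$ is joined
to the bottom by a path on which the profile is less than $a_i+\kappa$.
\end{quote}
Let $x$ be such a point. By (R2), $g_{i-1}(x)=g_i(x)$. If $x\notin Y_{i-1}$, follow
its draining path for $g$ until it first meets $Y_{i-1}$. Along this path
$g_{i-1}=g<a_i-\kappa$, so in either case we reach $L$. Travel in $L$ to $\Gamma$,
along $\Gamma$ to the component of $L$ containing the bottom, and then in $L$ to the
bottom. By (R1), $g_i<a_i+\kappa$ on $\Gamma$. By (R2),
$g_i=g_{i-1}<a_i-\kappa$ on the rest of the route. This proves $(*_i)$.

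Later responses change the profile only at points where its old and new values both
exceed $a_{i+1}-\kappa>a_i+\kappa$. Hence $(*_i)$ also holds for $g'$.

Let $l$ be the index at which we stop. We have made $l-1<1/\theta$ requests, so (ii)
follows from~\eqref{eqinvariant}. It remains to drain a point $x$. If
$g'(x)<a_i-\kappa-\eta$ for some $1\le i<l$, then $(*_i)$ for the least such $i$ gives
a path with overshoot at most $\theta+\eta+2\kappa\le2\theta$. Otherwise
$g'(x)\ge a_{l-1}-\kappa-\eta$. In this case we reach $Y'$ with overshoot $\eta$, and
then travel to the bottom inside $Y'$, where $g'\le a_l\le g'(x)+2\theta$.
\end{proof}

\subsection{Cutting}

\begin{lem}\label{lemcut}
Let $g$ be $\eta$-draining, let $0<4\kappa\le\eta$, and let $2\eta<b<1-2\eta$. Then at
most one raising request, with an arbitrary $\kappa$-response, produces a profile $g'$
and a cut, with lower side $Y$ and upper side $X$, such that:
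\begin{enumerate}[(i)]
\item $g'>b-\eta$ on $X$, and $g'\le b+2\eta$ on $Y$;
\item $g'$ differs from $g$ only at points where both are less than $b$;
\item $g'$ drains to $Y$ with overshoot $3\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Triangulate $Q$ so that $g$ is linear on simplices, and choose $b'\in(b+\eta,b+2\eta)$
which is not the value of $g$ at a vertex. Let $W$ be the component of $\{g\le b'\}$
containing the bottom. It is a compact connected surface, and it contains $\{g\le b\}$
because $g$ is $\eta$-draining. The closure of $Q\setminus W$ is a union of disjoint
discs $X_0,\dots,X_r$. Here $X_0$ is the upper side of a cut, and the other discs lie
in $\Int Q$.

Join $X_1,\dots,X_r$ to $X_0$ by $r$ disjoint arcs in $\Int Q$, properly embedded in
$W$, and let $\Gamma$ be their union. Request that $\Gamma$ be raised to level
$b-\kappa$; if $r=0$, do nothing. The response $g'$ satisfies (ii), and
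$g'>b-2\kappa$ on $\Gamma$. In particular, $g'=g$ outside $W$ and $g'\le b'$ on $W$.

Let $X$ be the union of the discs $X_i$ and thin bands around the arcs. Then $X$ is
the upper side of a cut whose lower side $Y$ lies in $W$, and (i) holds.

For (iii), let $x\in X$. If $x\notin W$, follow its draining path for $g$ until it
first meets $W$. Then continue inside $W$ to $Y$. On this last part,
$g'\le b'<g'(x)+3\eta$.
\end{proof}

\subsection{The game can be won}

We work from the top of $Q$ to the bottom, alternately cutting and draining. Each
round multiplies the overshoot by a fixed factor, and the number of rounds is fixed,
so it is enough to start with a very small overshoot.

\begin{proof}[Proof of Proposition~\ref{propgame}]
Choose an integer $M\ge2$ such that $\epsilon=1/(3M)$ satisfies $5\epsilon<\delta$. For
$0\le k\le M$, put
\[
b_k=1-3k\epsilon,\qquad \eta_k=\frac{\epsilon}{4}\Big(\frac{\epsilon}{24}\Big)^{M-k},
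\]
and let $\kappa=\eta_0/16$. First apply Lemma~\ref{lemdrain} with $Y=Q$, $\sigma=1$,
$\eta=\eta_0/4$ and $\theta=\eta_0/2$, to obtain an $\eta_0$-draining profile.

For $k=1,\dots,M-1$, round $k$ starts with an $\eta_{k-1}$-draining profile. Apply
Lemma~\ref{lemcut} at level $b_k$. Then apply Lemma~\ref{lemdrain} to the lower side of
the resulting cut, with
\[
\sigma=b_k+2\eta_{k-1},\qquad \eta=3\eta_{k-1},\qquad
\theta=\eta_k/2=12\eta_{k-1}/\epsilon.
\]
Since $\sigma+2\eta/\theta\le b_k+\epsilon$, we obtain an $\eta_k$-draining profile $g$
and a cut $\Lambda_k$ such that
\begin{equation}\label{eqcut}
\begin{aligned}
g&\ge b_k-\epsilon\ \text{ on the upper side of }\Lambda_k,\\
g&\le b_k+\epsilon\ \text{ on the lower side of }\Lambda_k.
\end{aligned}
\end{equation}
Each of the two lemmas changes the profile only at points where its old and new values
are both at most $b_k+\epsilon$. For $l<k$ we have $b_k+\epsilon<b_l-\epsilon$, so round
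$k$ preserves~\eqref{eqcut} for the earlier cuts $\Lambda_l$. The total number of
requests is at most $M+\sum_k2/\eta_k$, which depends only on $\delta$.

The final profile lies within $\epsilon$ of $b_k$ on $\Lambda_k$. Hence the cuts are
disjoint, and they occur in order from top to bottom. By the Schoenflies theorem there
is a homeomorphism $h$ of $Q$, fixed on $\partial Q$, which for every $k$ takes the
horizontal segment with the same endpoints as $\Lambda_k$ onto $\Lambda_k$. Regard the
top and bottom of $Q$ as the segments with indices $0$ and $M$. Between the segments
with indices $k$ and $k+1$, both $t$ and $g\circ h$ take values in
$[b_{k+1}-\epsilon,b_k+\epsilon]$. Therefore $|g\circ h-t|\le5\epsilon<\delta$.

Finally, rescale $h$ to a slightly smaller concentric square and extend it by the
identity. This makes $h$ the identity near $\partial Q$ and keeps the strict inequality.
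\end{proof}

\subsection{Proof of Theorem~\ref{thmlevel}}

\begin{proof}
Take $\kappa$ and $n$ from Proposition~\ref{propgame} for $\delta/2$. Put
$c_n=\min\{\kappa,\delta/2\}$, and define $c_{i-1}=c(c_i)$ by Lemma~\ref{lemresponse}.
We show that $c=c_0$ has the required property.

Let $f$ be a strip with $c_0$-monotone rim $\alpha$, and let
$e=\max_t|p(\alpha(t))-t|<c_0$. Let $g(u,t)$ be the point of
$[p(f(u,t))-e,\,p(f(u,t))+e]$ closest to $t$. Then $g$ is a profile, and $f$ realises
it with error $c_0$.

Make the requests of Proposition~\ref{propgame}, and answer the $i$-th of them using
Lemma~\ref{lemresponse} with $c_i$ in place of $\kappa$. At each stage the rim remains
disjoint from $G$, because the homeomorphisms fix $G$. We end with an alteration $f'$
of $f$, fixing $G$, which realises the final profile with error $\delta/2$. Then
$f'\circ h$ is a $\delta$-level alteration of $f$ fixing $G$.
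\end{proof}

\section{The wild curve}\label{seccurve}

In this section we construct $J$ and verify the properties listed in
Theorem~\ref{thmmain}.

\subsection{One stage of the construction}

We use Proposition~\ref{proprelay} once more, before levelling. It plants a loop halfway
up the cylinder which cannot be contracted without visiting the top.

\begin{lem}\label{lemstage}
For every $\delta\in(0,1)$ there are a homeomorphism $\Phi$ of $Z$, fixed near
$\partial Z$, and a $\delta$-level strip $f$ which agrees with $\Phi\circ f_0$ near
$\partial Q$. Writing $\alpha=\Phi(\alpha_0)$, there are also a solid torus $V$, a circle
$\tau\subset\Int V$ and a loop $\ell$, all in $\Int Z\setminus\alpha$, such that:
\begin{enumerate}[(i)]
\item a core of $V$ bounds a disc in $\Int Z$ that meets $\alpha$ once, transversally;
\item $\pi_1(\partial V)\to\pi_1(V\setminus\tau)$ is injective;
\item $\ell$ is freely homotopic in $\Int Z\setminus(\alpha\cup\tau)$ to a meridian
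of $V$;
\item $\tau$ lies above height $1-\delta$, and $\ell$ has heights within $\delta$
of $1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $c\le\delta$ from Theorem~\ref{thmlevel}, and put $s=c/4$ and $m=\lceil2/s\rceil$.
Let $V_0\subset\Int Z\setminus\alpha_0$ be a thin regular neighbourhood of a small
horizontal circle around $\alpha_0$, lying above height $1-s/2$. Extend it to a Whitehead
nest of length $m$, with core $\tau$. Let $\gamma$ be a loop in
$\Int Z\setminus(\alpha_0\cup V_0)$ which starts at height $1/2$, climbs to a point near
$V_0$, goes once around a meridian of $V_0$, and returns the same way.

Apply Proposition~\ref{proprelay} to $f_0$ and $\gamma$, with $a=1/2$, $b=1$ and
$G=\tau$. We obtain a loop $\gamma'$, homotopic to $\gamma$ in the complement of
$\alpha_0\cup\tau$, and a homeomorphism $\varphi$ fixing $\tau$. The loop
$\ell=\varphi(\gamma')$ has heights within $s$ of $1/2$, and the strip $\varphi\circ f_0$
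has $c$-monotone rim.

By Theorem~\ref{thmlevel}, this strip has a $\delta$-level alteration $f$ fixing
$\tau\cup\ell$. Let $\varphi'$ be the homeomorphism of this alteration, and put
$\Phi=\varphi'\circ\varphi$ and $V=\Phi(V_0)$. Then $\Phi(\tau)=\tau$ and
$\Phi(\gamma')=\ell$. Properties (i)--(iii) are obtained by applying $\Phi$ to the
original configuration, using Lemma~\ref{lemnest}(ii), and (iv) holds by construction.
\end{proof}

\subsection{The nested solid tori}

Write $S^1=\R/\Z$, with its usual metric $d$. Fix a sequence $(\theta_k)$ in $S^1$ which
has every point as a limit of a subsequence. We construct embeddings
$\iota_k\colon\Delta\times S^1\to\R^3$ whose meridional discs have diameter less than
$2^{-k}$. Let $T_k$ be the image of $\iota_k$, and define $r_k\colon T_k\to S^1$ by
$r_k(\iota_k(x,\theta))=\theta$.

Let $T_1$ be unknotted, with $\iota_1$ chosen so that the curve $\iota_1(x_0,\cdot)$
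bounds a disc in $\R^3\setminus\Int T_1$.

Suppose that $\iota_k$ is given. By compactness we can choose $0<\delta_k<1/8$, with
$\delta_k\le\delta_{k-1}/2$ if $k>1$, such that
\begin{equation}\label{eqmodulus}
y,z\in T_k\text{ and }d(r_k(y),r_k(z))\le4\delta_k\implies|y-z|<2^{-k}.
\end{equation}
Apply Lemma~\ref{lemstage} with $\delta=\delta_k$, and wrap $Z$ onto $\Delta\times S^1$
by $(x,t)\mapsto(x,t+\theta_k-1/2)$. The homeomorphism $\Phi$ becomes a homeomorphism
$\Phi_k$ of $\Delta\times S^1$. After composing with $\iota_k$, the strip closes up to a
map $F_k\colon[0,1]\times S^1\to T_k$ satisfying
\begin{equation}\label{eqlevel}
d(r_k(F_k(u,\theta)),\theta)<\delta_k.
\end{equation}
Denote the images of $V$, $\tau$ and $\ell$ in $T_k$ by $V^k$, $\tau_k$ and $\ell_k$.

Now define
\[
\iota_{k+1}(x,\theta)=\iota_k(\Phi_k(\lambda_kx,\theta)),
\]
where $\lambda_k\in(0,1)$ is so small that the following hold.
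\begin{enumerate}[(T1)]
\item The meridional discs of $T_{k+1}$ have diameter less than $2^{-k-1}$.
\item We have $d(r_{k+1},r_k)<\delta_k$ on $T_{k+1}$.
\item The torus $T_{k+1}$ misses $V^k$ and the image of the homotopy in
Lemma~\ref{lemstage}(iii).
\item We have $F_k(1-\lambda_k,\theta)=\iota_{k+1}(x_0,\theta)$, and
$F_k(u,\theta)\notin T_{k+1}$ for $u<1-\lambda_k$.
\end{enumerate}
Condition (T2) can be met by~\eqref{eqlevel} with $u=1$. Condition (T4) can be met
because $F_k(u,\theta)=\iota_k(\Phi_k((1-u)x_0,\theta))$ for $u$ near $1$, while the rest
of $F_k$ stays a positive distance from the curve $F_k(1,\cdot)$.

We have $T_{k+1}\subset\Int T_k$. Put $J=\bigcap_kT_k$.

\subsection{The set $J$ is a toroidal curve}

\begin{lem}\label{lemcurve}
There is a homeomorphism $j\colon S^1\to J$ such that
$d(r_k(j(\theta)),\theta)\le2\delta_k$ for all $k$ and $\theta$.
\end{lem}

\begin{proof}
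By (T2), $d(r_l,r_k)\le2\delta_k$ on $T_l$ for all $l\ge k$. Hence the $r_k$ converge
uniformly on $J$ to a continuous map $r$, with $d(r,r_k)\le2\delta_k$.

If $r(y)=r(z)$, then~\eqref{eqmodulus} gives $|y-z|<2^{-k}$ for all $k$, so $r$ is
injective. Given $\theta$, any accumulation point $y$ of the sequence $\iota_l(0,\theta)$
lies in $J$ and satisfies $d(r_k(y),\theta)\le2\delta_k$ for all $k$. Thus $r(y)=\theta$,
and $r$ is surjective. As $J$ is compact, we may take $j=r^{-1}$.
\end{proof}

\subsection{The curve $J$ bounds a singular disc}

\begin{lem}\label{lemdisc}
The map $j$ extends to a continuous map $F\colon D^2\to\R^3$ with
$F(\Int D^2)\cap J=\emptyset$.
\end{lem}

\begin{proof}
Map the disc of radius $1/2$ to a disc in $\R^3\setminus\Int T_1$ bounded by
$\iota_1(x_0,\cdot)$. On the annulus between radii $1-2^{-k}$ and $1-2^{-k-1}$, use the
restriction of $F_k$ to $[0,1-\lambda_k]\times S^1$, rescaled in the radial direction.
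These maps agree on their common boundary circles by (T4). Their images miss $J$, because
$J\subset\Int T_k$ for every $k$.

If $y$ is the image of a point of the $k$-th annulus with angular coordinate $\theta$,
then $y\in T_k$. By~\eqref{eqlevel} and Lemma~\ref{lemcurve},
$d(r_k(y),r_k(j(\theta)))<3\delta_k$, so $|y-j(\theta)|<2^{-k}$ by~\eqref{eqmodulus}.
Therefore setting $F=j$ on $\partial D^2$ gives a continuous map.
\end{proof}

\subsection{The curve $J$ is wild at every point}

\begin{lem}\label{lemessential}
The loop $\ell_k$ has linking number $0$ with $J$, and is not null-homotopic in
$\R^3\setminus(J\cup\tau_k)$.
\end{lem}

\begin{proof}
By (T3), $V^k$ misses $J$, and $\ell_k$ is freely homotopic in
$\R^3\setminus(J\cup\tau_k)$ to a meridian $\mu$ of $V^k$. Since $\mu$ bounds a disc in
$V^k$, it has linking number $0$ with $J$.

By Lemma~\ref{lemcurve}, $r_{k+1}\circ j$ has degree one, so $j$ is homotopic in
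$T_{k+1}$ to the core of $T_{k+1}$. By Lemma~\ref{lemstage}(i), a longitude of $V^k$
therefore has linking number $\pm1$ with $J$. Hence the linking numbers with $J$ and with
the core of $V^k$ together detect all of $\pi_1(\partial V^k)\cong\Z^2$. This shows that
$\partial V^k$ is $\pi_1$-injective in $\R^3\setminus(J\cup\Int V^k)$.

It is also $\pi_1$-injective in $V^k\setminus\tau_k$, by Lemma~\ref{lemstage}(ii). By van
Kampen's theorem it is $\pi_1$-injective in $\R^3\setminus(J\cup\tau_k)$, and in
particular $\mu$ is not null-homotopic there.
\end{proof}

\begin{prop}\label{propwild}
The curve $J$ is not locally flat at any point.
\end{prop}

\begin{proof}
Suppose that $J$ is locally flat at $j(\theta)$. Then $j(\theta)$ has an open
neighbourhood $O$, whose closure misses $j(\theta+1/2)$, such that $(O,O\cap J)$ is
homeomorphic to $(\R^3,\R\times\{0\})$. The group $\pi_1(O\setminus J)$ is infinite
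cyclic, generated by a loop that links $J$ once. So every loop in $O\setminus J$ that has
linking number $0$ with $J$ is null-homotopic in $O\setminus J$.

By Lemma~\ref{lemstage}(iv), Lemma~\ref{lemcurve} and~\eqref{eqmodulus}, the loop $\ell_k$
lies within $2^{-k}$ of $j(\theta_k)$, and $\tau_k$ lies within $2^{-k}$ of
$j(\theta_k+1/2)$. Choose $k$ large, with $\theta_k$ close to $\theta$. Then
$\ell_k\subset O$ and $\tau_k\cap O=\emptyset$. Hence $\ell_k$ is null-homotopic in
$O\setminus J\subset\R^3\setminus(J\cup\tau_k)$, contradicting
Lemma~\ref{lemessential}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}

\begin{proof}
By Lemma~\ref{lemcurve} and (T1), $J$ is a toroidal simple closed curve. Part (i) is
Lemma~\ref{lemdisc}, and part (ii) is Proposition~\ref{propwild}.

For (iii), the map $\iota_k\circ\Phi_k$ identifies $T_k\setminus\Int T_{k+1}$ with
$(\Delta\setminus\Int(\lambda_k\Delta))\times S^1$, which is the product of a torus and an
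interval. Thus $S^3\setminus J$ is the solid torus $S^3\setminus\Int T_1$ with an open
collar attached.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{corbing}]
Take $J$ and $F$ from Theorem~\ref{thmmain}, and let $j=F|_{\partial D^2}$. A tame curve
in $\R^3$ is locally flat, so $J$ is wild. For any arc $A\subset J$, the map
\[
(x,u)\mapsto F\big((1-u/2)\,j^{-1}(x)\big)
\]
is a singular fin over $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cordehn}]
If $J$ bounded an embedded disc, then the same formula would give a non-singular fin over
each arc of $J$. Since $J$ is toroidal, it would be tame by the result of Burgess and
Cannon quoted before Question~\ref{qbing}. This contradicts Theorem~\ref{thmmain}(ii).
\end{proof}

\end{document}
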